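\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fl}{\mathcal F}
\newcommand{\pr}[1]{\lvert#1\rangle\langle#1\rvert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Iso-entangled bases in bipartite systems]%
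{Iso-entangled bases in bipartite systems\\with unequal local dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pure state is locally encodable if its orbit under local unitaries
contains an orthonormal basis of the whole space. A parameter count
predicts that every state of $\C^m\otimes\C^n$ is locally encodable.
We prove this for all $m$ and all $n\ge2m+4m^{2/3}$, and also for all
$n\ge\frac52(m-1)$, with no parity or divisibility condition on either
dimension. More generally, $m$ may be replaced in these bounds by the
Schmidt rank of the state. In particular, all states of Schmidt rank two
are locally encodable, and so are all states of a qutrit paired with a
larger system. The main difficulty is the case where both dimensions are
odd. We handle it by combining vectors adapted to two mutually unbiased
bases, and we obtain the remaining orthogonality relations from a zero of
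a vector field on a flag manifold. We do not settle the prediction for
states of full Schmidt rank when the two dimensions are close.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Up to local unitaries, a pure state of a bipartite system is determined
by its Schmidt coefficients. At both extremes of entanglement, the local
unitary orbit contains an orthonormal basis of the whole space. For
product states this is obvious. For maximally entangled states of
$\C^m\otimes\C^m$ one has the generalized Bell bases, on which dense
coding and teleportation rest \cite{BW92,Werner01}.

Tanaka, Markham and Murao studied which other states share this property
\cite{TMM07}. A unit vector $\psi$ in a tensor product of
finite-dimensional Hilbert spaces is \emph{locally encodable} if the space
has an orthonormal basis consisting of images of $\psi$ under tensor
products of unitaries. Parties who share such a state can write into it,
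by local operations, as many perfectly distinguishable messages as the
total dimension permits. Equivalently, $\psi$ is an eigenstate of a joint
measurement whose eigenstates are all entangled in exactly the same way.
Such \emph{iso-entangled} measurements are used in quantum networks
\cite{Gisin19}, and for two qubits they have been classified \cite{DCZG24}.

For two parties the problem can be stated in terms of matrices: given
singular values whose squares add up to $1$, do the $m\times n$ matrices
have a Hilbert--Schmidt orthonormal basis all of whose members have these
singular values? Guo, Du, Li and Wu found bases whose members have any
prescribed rank \cite{GDLW15}. Pimpel, Renner and Tavakoli obtained
arbitrary singular values in local dimension $2$, $4$ and $8$, and gave
numerical evidence for two qutrits \cite{PRT23}. They also showed that in
odd local dimension no choice of local unitaries independent of the state
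can work for all states, even for all real ones.

Recently Eisfeld, Kampermann and Wyderka compared the number of parameters
in the local unitaries with the number of orthogonality relations
\cite{EKW26}. Their count predicts that every bipartite state is locally
encodable, in all local dimensions. They confirm this for many pairs
$(m,n)$ \cite[Secs.~III--IV]{EKW26} and leave the general case open.

\subsection*{Main results}
We prove the prediction whenever one local dimension is a little more
than twice the Schmidt rank. The other dimension is arbitrary.

\begin{mainthm}\label{thm:A}
Let $\psi\in\C^m\otimes\C^n$ be a unit vector of Schmidt rank $k$. Then
$\psi$ is locally encodable in each of the following cases:
\begin{enumerate}
\item $n$ is even and $n\ge2k-2$;
\item $n\ge\frac52(k-1)$;
\item $n\ge2k+4k^{2/3}$.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:B}
\leavevmode
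\begin{enumerate}
\item Every state of $\C^m\otimes\C^n$ is locally encodable if
\[
 n\ge\min\bigl\{\tfrac52(m-1),\ 2m+4m^{2/3}\bigr\},
\]
and also if $n$ is even and $n\ge2m-2$.
\item Every bipartite state of Schmidt rank at most $2$ is locally
encodable. So is every state of Schmidt rank $3$ in $\C^m\otimes\C^n$
when $(m,n)\ne(3,3)$.
\item Every bipartite state becomes locally encodable when one qubit in a
pure state is added to either party.
\end{enumerate}
\end{maincor}

Part~(1) of Theorem~\ref{thm:A} is elementary, and we claim no novelty for
individual pairs of dimensions already treated in \cite{PRT23,EKW26}. The
main content lies in parts~(2) and~(3). They apply when $m$ and $n$ are
both odd, and part~(3) shows that asymptotically odd $n$ needs no more
room than part~(1) needs for even $n$. We do not prove the full
prediction: for $m\le n$, Corollary~\ref{cor:B} reduces it to the range
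$n<(2+o(1))m$. Remark~\ref{rem:barrier} explains why our construction
stops there.

The proof allows the first party to be divided into any number of smaller
ones, provided that the correlations among them are classical.

\begin{mainthm}\label{thm:C}
Let $\psi\in\C^{m_1}\otimes\dots\otimes\C^{m_N}\otimes\C^n$ be a unit
vector whose reduced state on the first $N$ factors has rank $k$ and is
diagonal in a tensor product of orthonormal bases. If $k$ and $n$ satisfy
condition \textup{(1)} or \textup{(2)} of Theorem~\ref{thm:A}, then $\psi$
is locally encodable. If
\begin{equation}\label{eq:ghz}
 \psi=\sum_{\ell=1}^k\sqrt{\lambda_\ell}\;
 w^{(1)}_\ell\otimes\dots\otimes w^{(N+1)}_\ell,
\end{equation}
where each family $(w^{(j)}_\ell)_\ell$ is orthonormal, then condition
\textup{(3)} is also sufficient.
\end{mainthm}

\subsection*{Strategy of the proof}
Regard the squared Schmidt coefficients as a probability measure $\lambda$
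on $\Z_m$. By the alias method from random number generation
\cite{Walker77,KP79}, $\lambda$ is an average of $p$ two-point measures for
every $p\ge k-1$. Each two-point measure is realized on two coordinates of
the second factor by a plane rotation, as for two qubits. One column of the
rotation produces the measure and the other its mirror image. A Fourier
transform over the $p$ measures then gives a basis whose reduced states are
the translates of $\lambda$ and of its mirror image. This works for $n=2p$.

For odd $n$ we first set aside $rm$ basis vectors, where $r$ is odd. Their
reduced states are diagonal in the \emph{Fourier} basis of $\C^m$, but
their span is adapted to the \emph{standard} basis $(e_a)$. Consequently
the orthogonal complement has the form $\bigoplus_ae_a\otimes V_a$, with
$\dim V_a=n-r$ even. We would like to repeat the even construction there.
The obstacle is that $V_a$ depends on $a$, so vectors chosen in different
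spaces $V_a$ are no longer automatically orthogonal.

If we break the spaces $V_a$ into suitable blocks of dimension $q$, the
missing relations in one block amount to $\binom q2$ complex equations for
an orthonormal basis. This is exactly the complex dimension of the flag
manifold, and the equations turn out to describe the zeros of a vector
field on it. A zero exists because the Euler characteristic is $q!$
(Lemma~\ref{lem:flag}). Blocks of size $q=2$ are always available and give
the bound $\frac52(k-1)$. By arranging the Schmidt coefficients carefully
on $\Z_m$, we obtain blocks of size about $k^{1/3}$, and this gives
part~(3).

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:split} contains
the decompositions of probability measures that we need, and
Section~\ref{sec:flag} the topological lemma. Section~\ref{sec:construction}
builds a basis from combinatorial data, and Section~\ref{sec:proof}
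supplies these data and proves the main results. Section~\ref{sec:final}
describes the cases that our argument does not reach.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
All Hilbert spaces are complex and finite-dimensional. Two vectors in a
tensor product are \emph{locally equivalent} if a tensor product of
unitaries maps one to the other. We put $\zeta_d=\exp(2\pi\mathrm i/d)$,
and $\delta_x$ denotes the Dirac measure at $x$.

To treat Theorems~\ref{thm:A} and~\ref{thm:C} together, let
\[
 \Gamma=\Z_{m_1}\times\dots\times\Z_{m_N},\qquad
 A=\ell^2(\Gamma)=\C^{m_1}\otimes\dots\otimes\C^{m_N},\qquad B=\C^n .
\]
For Theorem~\ref{thm:A} one takes $N=1$ and $\Gamma=\Z_m$. The standard
basis of $A$ is $(e_a)_{a\in\Gamma}$. The Fourier basis is
\[
 f_c=\abs\Gamma^{-1/2}\sum_{a\in\Gamma}\chi(a,c)\,e_a\qquad(c\in\Gamma),
 \qquad\text{where}\quad\chi(a,c)=\prod_{j=1}^N\zeta_{m_j}^{a_jc_j}.
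\]

\subsection{Reduced states}
For $\Psi\in A\otimes B$ let $\rho(\Psi)$ be the partial trace of
$\pr\Psi$ over $B$. We will compute it only through the formula
\begin{equation}\label{eq:marginal}
 \rho\Bigl(\sum_j\varphi_j\otimes w_j\Bigr)=\sum_j\pr{\varphi_j}
 \qquad\text{if $(w_j)$ is orthonormal in $B$.}
\end{equation}
The vectors $\varphi_j\in A$ need not be orthogonal.

\begin{definition}\label{def:type}
Let $\lambda$ be a probability measure on $\Gamma$. A vector
$\Psi\in A\otimes B$ has \emph{type $\lambda$} if, for some $a\in\Gamma$,
the operator $\rho(\Psi)$ is one of
\[
 \sum_{x\in\Gamma}\lambda(x)\pr{e_{a+x}},\qquad
 \sum_{x\in\Gamma}\lambda(x)\pr{e_{a-x}},\qquad
 \sum_{x\in\Gamma}\lambda(x)\pr{f_{a+x}} .
\]
\end{definition}

\begin{lemma}\label{lem:type}
Any two vectors of type $\lambda$ in
$\C^{m_1}\otimes\dots\otimes\C^{m_N}\otimes B$ are locally equivalent.
\end{lemma}
\begin{proof}
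Each of the unitaries $e_x\mapsto e_{a+x}$, $e_x\mapsto e_{a-x}$ and
$e_x\mapsto f_{a+x}$ of $A$ is a tensor product of unitaries of the spaces
$\C^{m_j}$. So we may assume that both vectors have reduced state
$\sum_x\lambda(x)\pr{e_x}$. Each then has the form
$\sum_{\lambda(x)>0}\sqrt{\lambda(x)}\,e_x\otimes w_x$ with $(w_x)$
orthonormal. A unitary of $B$ carries one of the two orthonormal families
to the other.
\end{proof}

\section{Splitting a probability measure}\label{sec:split}

The case $q=1$ of the next lemma underlies Walker's alias method
\cite{Walker77,KP79}. We include the proof, since we also need the shape
of the decomposition.

\begin{lemma}[Equal-weight splitting]\label{lem:split}
Let $q,r\ge1$. A probability measure supported on at most $qr+1$ points is
the average of $r$ probability measures, each supported on at most $q+1$
points.
\end{lemma}
\begin{proof}
Multiply the measure by $r$ and add points of mass zero. This gives
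$K=qr+1$ masses $0\le w_1\le\dots\le w_K$ with sum $r$. We show by induction
on $r$ that such a list is a sum of $r$ probability measures of the required
kind. For $r=1$ there is nothing to prove.

Let $r\ge2$, and for $1\le j\le K-q$ put
\[
 s_j=w_j+\dots+w_{j+q-1},\qquad t_j=s_j+w_{j+q}.
\]
Since the masses are sorted,
\[
 s_1\le\frac{qr}{K}<1,\qquad t_{K-q}\ge\frac{(q+1)r}{K}\ge1 .
\]
Let $j$ be the least index with $t_j\ge1$. Then $s_j<1$: for $j=1$ this was
just shown, and for $j>1$ we have $s_j\le t_{j-1}<1$. Subtract the
probability measure that has the full masses $w_j,\dots,w_{j+q-1}$ at the
points $j,\dots,j+q-1$ and the mass $1-s_j\le w_{j+q}$ at the point $j+q$.
Delete the $q$ points $j,\dots,j+q-1$. There remain $q(r-1)+1$ nonnegative
masses with sum $r-1$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}[Splitting along a tree]\label{lem:tree}
Let $\lambda$ be a probability measure on a set $X$ of $k\ge2$ points, and
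let $p\ge k-1$ be an integer. There is a tree $T$ with vertex set $X$ such
that $p\lambda$ is the sum of $p-k+1$ Dirac measures and, for each of the
$k-1$ edges of $T$, one probability measure carried by the endpoints of that
edge.
\end{lemma}
\begin{proof}
Start with $p\lambda$. While the total mass is at least $k$, some point has
mass at least $1$, and we subtract a Dirac measure there. After $p-k+1$
steps the total mass is $k-1$. Now run the procedure from the previous proof
on the $k$ points of $X$, with $q=1$ and $r=k-1$. Each step but the last
deletes one point, and the measure it subtracts is carried by that point and
one point that is kept. Join these two points by an edge. In the last step,
join the two points that remain. Read backwards, this process starts from
one edge and repeatedly attaches a new leaf, so it produces a tree.
\end{proof}

\section{A simultaneous orthogonalization}\label{sec:flag}

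For $q=2$ the following lemma reduces to Schur's triangularization
theorem. The idea of deducing zero patterns of matrices from the topology
of flag manifolds is known; see An and \DJ okovi\'c \cite{AD10}.

\begin{lemma}\label{lem:flag}
Let $H$ be a subspace of dimension $q\ge1$ of a Hilbert space $B$, and let
$U_1,\dots,U_q$ be unitaries of $B$. Then $H$ has an orthonormal basis
$v_1,\dots,v_q$ such that $U_1v_1,\dots,U_qv_q$ are orthonormal.
\end{lemma}
\begin{proof}
We may assume $q\ge2$. Let $\Fl$ be the set of ordered decompositions
$L=(L_1,\dots,L_q)$ of $H$ into mutually orthogonal complex lines. This is
the complete flag manifold of $H$. It is a closed manifold and an iterated
bundle with fibers $\C P^{q-1},\dots,\C P^1$, so its Euler characteristic is
$q!$. By the Poincar\'e--Hopf theorem \cite[\S6]{Milnor65}, every smooth
vector field on $\Fl$ has a zero.

For $L\in\Fl$ let $\pi_j$ be the orthogonal projection of $B$ onto $L_j$,
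and put
\[
 K(L)=\sum_{i<j}\bigl(\pi_jU_j^*U_i\pi_i-\pi_iU_i^*U_j\pi_j\bigr).
\]
This is a skew-adjoint operator that maps $H$ into itself and depends
smoothly on $L$. Hence
\[
 L\longmapsto\frac{d}{dt}\Big|_{t=0}
 \bigl(e^{tK(L)}L_1,\dots,e^{tK(L)}L_q\bigr)
\]
is a smooth vector field on $\Fl$. At a zero $L$ we have
$K(L)L_i\subseteq L_i$ for all $i$, and so
\[
 0=\pi_jK(L)\pi_i=\pi_jU_j^*U_i\pi_i\qquad(i<j).
\]
For unit vectors $v_i\in L_i$ this says that $U_iv_i\perp U_jv_j$.
\end{proof}

\section{Three families of vectors}\label{sec:construction}

Throughout this section $\lambda$ is a probability measure on $\Gamma$,
given together with a decomposition
\begin{equation}\label{eq:pieces}
 \lambda=\frac1p\sum_{b=1}^p
 \bigl(\alpha_b\delta_{x_b}+\beta_b\delta_{y_b}\bigr),
 \qquad x_b,y_b\in\Gamma,\quad\alpha_b,\beta_b\ge0,\quad\alpha_b+\beta_b=1 .
\end{equation}
We call the $p$ summands \emph{pieces}. We allow $x_b=y_b$, and a point
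with coefficient zero need not lie in the support of $\lambda$.

\subsection{Slots}
The piece with index $b$ has two \emph{slots}, $(b,1)$ and $(b,2)$. Define
two functions $u_+$ and $u_-$ from the set of all $2p$ slots to $\Gamma$ by
\begin{equation}\label{eq:positions}
 u_+(b,1)=x_b,\quad u_+(b,2)=y_b,\qquad
 u_-(b,1)=-y_b,\quad u_-(b,2)=-x_b .
\end{equation}
On both slots of the piece $b$, the difference $u_+-u_-$ takes the value
$x_b+y_b$.

\begin{definition}\label{def:aligned}
A set of slots is \emph{aligned} if at least one of the three functions
$u_+$, $u_-$ and $u_+-u_-$ is constant on it.
\end{definition}

The construction will impose two systems of orthogonality relations, one
for $u_+$ and one for $u_-$. Lemma~\ref{lem:flag} solves one system. On an
aligned set, the other is then automatic.

\subsection{The construction}

\begin{proposition}\label{prop:basis}
Let $q\ge1$ and $r\ge0$ be integers, and let $n=2p+r$. If $r\ge1$, assume
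that
\begin{enumerate}
\item the support of $\lambda$ has at most $qr+1$ points, and
\item there are pairwise disjoint aligned sets $S_1,\dots,S_r$, each
consisting of $q$ slots.
\end{enumerate}
Then $A\otimes\C^n$ has an orthonormal basis of vectors of type $\lambda$.
\end{proposition}
\begin{proof}
Let $S_0$ be the set of slots not in $S_1\cup\dots\cup S_r$. Since
$n=(2p-qr)+(q+1)r$, there is an orthogonal decomposition
\[
 B=\C^n=B_0\oplus B_1\oplus\dots\oplus B_r,\qquad
 \dim B_0=\abs{S_0},\quad\dim B_h=q+1\quad(1\le h\le r).
\]
If $r=0$, everything below that is indexed by $h\ge1$ is absent, as is
Step~5.

\emph{Step 1: a representation of $\Gamma$ on $B$.} If $r\ge1$, use~(1) and
Lemma~\ref{lem:split} to write
\begin{equation}\label{eq:wide}
 \lambda=\frac1r\sum_{h=1}^r\sum_{j=0}^q\nu_{hj}\,\delta_{z_{hj}},
 \qquad z_{hj}\in\Gamma,\quad\nu_{hj}\ge0,\quad\sum_{j=0}^q\nu_{hj}=1 .
\end{equation}
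For $1\le h\le r$ fix an orthonormal basis $g_{h0},\dots,g_{hq}$ of $B_h$,
and consider the unit vector
\[
 \xi_h=\sum_{j=0}^q\sqrt{\nu_{hj}}\,g_{hj}.
\]
For $a\in\Gamma$ let $D(a)$ be the unitary of $B$ that is the identity on
$B_0$ and satisfies $D(a)g_{hj}=\chi(a,z_{hj})g_{hj}$. Then
$D(a+a')=D(a)D(a')$, and every $D(a)$ preserves every $B_h$.

\emph{Step 2: a vector for each slot.} Fix $h\ge1$. Define a function $u$
on $S_h$ by $u=u_-$ if $u_+$ is constant on $S_h$, and $u=u_+$ otherwise.
Apply Lemma~\ref{lem:flag} to the $q$-dimensional space
$B_h\ominus\C\xi_h$ and the unitaries $D(u(\sigma))$, $\sigma\in S_h$. We
obtain an orthonormal basis $(v_\sigma)_{\sigma\in S_h}$ of
$B_h\ominus\C\xi_h$ for which $(D(u(\sigma))v_\sigma)_{\sigma\in S_h}$ is
orthonormal. We claim that both families
\[
 \bigl(D(u_+(\sigma))v_\sigma\bigr)_{\sigma\in S_h},\qquad
 \bigl(D(u_-(\sigma))v_\sigma\bigr)_{\sigma\in S_h}
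\]
are orthonormal. If $u_+$ or $u_-$ is constant on $S_h$, the corresponding
family is the image of $(v_\sigma)$ under a single unitary, and the
other family is either of the same kind or the one furnished by the lemma.
If neither is constant, then $u_+-u_-$ is constant. The first family is
then the one furnished by the lemma, and the second is its image under a
single unitary. This proves the claim.

Let $(v_\sigma)_{\sigma\in S_0}$ be any orthonormal basis of $B_0$. The
spaces $B_h$ are mutually orthogonal and $D$-invariant, and $D$ is trivial
on $B_0$. Therefore, with $\sigma$ now running over all $2p$ slots,
\begin{equation}\label{eq:orth}
 \bigl(D(a+u_\pm(\sigma))v_\sigma\bigr)_\sigma
 \ \text{ is orthonormal, for each sign and each }a\in\Gamma .
\end{equation}

\emph{Step 3: an auxiliary basis.} The $v_\sigma$ and the $\xi_h$ together
form an orthonormal basis of $B$, and so do their images under any $D(a)$.
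Hence the vectors
\[
 E_\sigma(a)=e_a\otimes D(a)v_\sigma,\qquad
 G_h(a)=e_a\otimes D(a)\xi_h
\]
form an orthonormal basis of $A\otimes B$. Let $\mathcal E$ be the span of
the $E_\sigma(a)$ and $\mathcal G$ the span of the $G_h(a)$. It suffices to
find an orthonormal basis of vectors of type $\lambda$ in each of these two
spaces.

\emph{Step 4: the first two families.} For $1\le b\le p$ and $a\in\Gamma$
put
\begin{align*}
 P_b^+(a)&=\sqrt{\alpha_b}\,E_{(b,1)}(a+x_b)+\sqrt{\beta_b}\,E_{(b,2)}(a+y_b),\\
 P_b^-(a)&=\sqrt{\beta_b}\,E_{(b,1)}(a-y_b)-\sqrt{\alpha_b}\,E_{(b,2)}(a-x_b).
\end{align*}
The two vectors $P_b^+(a)$ and $P_b^-(a+x_b+y_b)$ form an orthonormal basis
of the plane spanned by $E_{(b,1)}(a+x_b)$ and $E_{(b,2)}(a+y_b)$. As $b$
and $a$ vary, every $E_\sigma(a')$ occurs in exactly one of these pairs.
Thus the $P_b^\pm(a)$ form an orthonormal basis of $\mathcal E$. So do their
Fourier transforms in the index $b$,
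\[
 \Psi_t^\pm(a)=\frac1{\sqrt p}\sum_{b=1}^p\zeta_p^{tb}P_b^\pm(a)
 \qquad(t\in\Z_p,\ a\in\Gamma).
\]
By \eqref{eq:positions}, $\Psi_t^\pm(a)$ is a linear combination of the
vectors $E_\sigma(a+u_\pm(\sigma))$, one for each slot $\sigma$. Their second
tensor factors are orthonormal by \eqref{eq:orth}. Hence
\eqref{eq:marginal} and \eqref{eq:pieces} give
\[
 \rho\bigl(\Psi_t^\pm(a)\bigr)
 =\frac1p\sum_{b=1}^p
  \bigl(\alpha_b\pr{e_{a\pm x_b}}+\beta_b\pr{e_{a\pm y_b}}\bigr)
 =\sum_{x\in\Gamma}\lambda(x)\pr{e_{a\pm x}} .
\]
So all the $\Psi_t^\pm(a)$ have type $\lambda$.

\emph{Step 5: the third family.} A Fourier transform in both $h$ and $a$
turns the $G_h(a)$ into another orthonormal basis of $\mathcal G$, namely
\[
 \Phi_t(c)=\frac1{\sqrt{r\abs\Gamma}}\sum_{h=1}^r\sum_{a\in\Gamma}
 \zeta_r^{th}\chi(a,c)\,G_h(a)\qquad(t\in\Z_r,\ c\in\Gamma).
\]
Since $G_h(a)=\sum_j\sqrt{\nu_{hj}}\,\chi(a,z_{hj})\,e_a\otimes g_{hj}$,
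carrying out the sum over $a$ gives
\[
 \Phi_t(c)=\frac1{\sqrt r}\sum_{h=1}^r\sum_{j=0}^q
 \zeta_r^{th}\sqrt{\nu_{hj}}\;f_{c+z_{hj}}\otimes g_{hj}.
\]
The $g_{hj}$ are orthonormal, so \eqref{eq:marginal} and \eqref{eq:wide}
give $\rho(\Phi_t(c))=\sum_x\lambda(x)\pr{f_{c+x}}$. These vectors also have
type $\lambda$.
\end{proof}

\begin{example}[Schmidt rank two with a qutrit]\label{ex:qutrit}
Let $m\ge2$, $\Gamma=\Z_m$ and $\lambda=\alpha\delta_0+\beta\delta_1$, and
take $p=r=1$ and $q=2$. Let $g_0,g_1,g_2$ be an orthonormal basis of $\C^3$,
and put $\eta_a=\sqrt\beta\,g_0-\sqrt\alpha\,\zeta_m^a\,g_1$. One possible
outcome of the construction consists of the $3m$ vectors
\begin{gather*}
 \sqrt\alpha\,e_a\otimes\eta_a+\sqrt\beta\,e_{a+1}\otimes g_2,\qquad
 \sqrt\beta\,e_a\otimes\eta_a-\sqrt\alpha\,e_{a+1}\otimes g_2,\\
 \sqrt\alpha\,f_a\otimes g_0+\sqrt\beta\,f_{a+1}\otimes g_1
 \qquad(a\in\Z_m).
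\end{gather*}
Each is displayed in its Schmidt decomposition. The third family is
orthogonal to the first two because it has the same span as the vectors
$e_a\otimes(\sqrt\alpha\,g_0+\sqrt\beta\,\zeta_m^a\,g_1)$.
\end{example}

\section{Proof of Theorems A and C}\label{sec:proof}

By the Schmidt decomposition, Theorem~\ref{thm:A} is the case $N=1$ of
Theorem~\ref{thm:C}. So let $\psi$ be as in Theorem~\ref{thm:C}. If $k=1$,
then $\psi$ is a product vector and a product basis will do. Assume from now
on that $k\ge2$. After a local change of bases, $\psi$ has type $\lambda$
for a probability measure $\lambda$ on $\Gamma$ whose support has $k$
points. By Lemma~\ref{lem:type}, it is enough to find an orthonormal basis
of vectors of type $\lambda$.

\subsection{Even dimension}
Suppose that $n=2p$ with $p\ge k-1$. Lemma~\ref{lem:tree}, applied to the
support of $\lambda$, gives a decomposition \eqref{eq:pieces}, and
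Proposition~\ref{prop:basis} applies with $r=0$. This proves case~(1).
Conditions~(2) and~(3) both imply $n\ge2k-2$, so in those cases we may
assume that $n$ is odd.

\subsection{Aligned sets of size two}
Let $n\ge\frac52(k-1)$ be odd. Put $q=2$, and let $r$ be the least odd
integer with $r\ge(k-1)/2$. Then $k\le qr+1$. We also have $r\le k-1$: this
is clear for $k=2$, and for $k\ge3$ the interval $[(k-1)/2,\,k-1]$ contains
the two consecutive integers $k-2$ and $k-1$.

The integer $n-2(k-1)$ is odd and at least $(k-1)/2$, hence at least $r$.
Thus $p=(n-r)/2$ is an integer with $p\ge k-1\ge r$. Choose a decomposition
\eqref{eq:pieces} by Lemma~\ref{lem:tree}. For $1\le h\le r$ the set
$S_h=\{(h,1),(h,2)\}$ is aligned, since $u_+-u_-$ is constant on it.
Proposition~\ref{prop:basis} now proves case~(2).

\subsection{Large aligned sets}
Let $\psi$ have the form \eqref{eq:ghz}, and let $n\ge2k+4k^{2/3}$ be odd.
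Here we are free to choose where the weights $\lambda_\ell$ are placed in
$\Gamma$. Put $\gamma=(1,\dots,1)\in\Gamma$. Since $k\le m_j$ for all $j$,
the elements $0,\gamma,\dots,(k-1)\gamma$ are distinct in every coordinate.
Hence for every bijection
\[
 \iota\colon\{1,\dots,k\}\longrightarrow\{0,\dots,k-1\},
\]
the vector $\psi$ is locally equivalent to a vector of type
$\sum_\ell\lambda_\ell\,\delta_{\iota(\ell)\gamma}$. The next lemma provides
a good choice of $\iota$.

\begin{lemma}[Labeling a tree]\label{lem:label}
Let $T$ be a tree with $k\ge2$ vertices, and let $q\ge1$. There are a
bijection $\iota$ from the vertices of $T$ to $\{0,\dots,k-1\}$ and pairwise
disjoint sets of $q$ edges each, called \emph{bundles}, with the following
properties.
\begin{enumerate}
\item In each bundle, either all edges have a common endpoint, or
$\iota(v)+\iota(w)$ has the same value for all edges $\{v,w\}$.
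\item Together the bundles contain at least $k/2-(q-1)^2$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a set of edges of $T$ that covers all vertices and is minimal with
this property. It has at least $k/2$ edges. By minimality, each of its edges
has an endpoint that lies on no other edge of the set. So it is a union of
vertex-disjoint stars $T_1,\dots,T_s$, each with at least one edge. In a
star with exactly one edge, designate either endpoint as the center.

Let $d_i\in\{0,\dots,q-1\}$ be the number of edges of $T_i$ modulo $q$, and
number the stars so that $d_1\ge\dots\ge d_s$. Give $d_i$ of the edges of
$T_i$ the distinct colors $1,\dots,d_i$. Divide the uncolored edges of $T_i$
into bundles. The edges in such a bundle share the center of $T_i$.

For $1\le j\le q-1$ let $n_j$ be the number of edges of color $j$. There is
one in each of the stars $T_1,\dots,T_{n_j}$. Put
$o_j=s+n_1+\dots+n_{j-1}$. Give the center of $T_i$ the label $i-1$, and give
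the leaf of the edge of color $j$ in $T_i$ the label $o_j+n_j-i$. These
labels are distinct and form an initial segment of $\{0,\dots,k-1\}$. Assign
the unused labels to the remaining leaves in any order. This defines $\iota$.

Every edge of color $j$ has label sum $o_j+n_j-1$. Divide the edges of each
color into bundles, leaving out at most $q-1$ of them. Since there are at
most $q-1$ colors, all but at most $(q-1)^2$ edges of the stars now lie in
bundles.
\end{proof}

We now choose the parameters. Put $q=\lfloor k^{1/3}\rfloor$, so that
$q^2\le k^{2/3}$ and $k/q\le2k^{2/3}$. Let $r$ be the least odd integer with
$r\ge(k-1)/q$. Then
\begin{equation}\label{eq:r}
 k\le qr+1,\qquad r<\frac kq+2 .
\end{equation}
Put $p=(n-r)/2$, which is an integer. By \eqref{eq:r},
\[
 2(p-k+1)=n-2k-(r-2)>4k^{2/3}-\frac kq\ge2q^2 .
\]
In particular $p\ge k-1$. Apply Lemma~\ref{lem:tree} to the weights
$(\lambda_\ell)$ on $\{1,\dots,k\}$. It gives a tree $T$, one piece for each
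edge of $T$, and $p-k+1\ge q^2$ further pieces that are Dirac measures.
Take $\iota$ and the bundles from Lemma~\ref{lem:label}, and transport all
pieces to $\Gamma$ by $\ell\mapsto\iota(\ell)\gamma$. This yields a
decomposition \eqref{eq:pieces} of
$\lambda=\sum_\ell\lambda_\ell\,\delta_{\iota(\ell)\gamma}$, which we
normalize as follows.
\begin{itemize}
\item In a bundle whose edges have a common endpoint, we take $x_b$ to be
the image of that endpoint for every piece $b$ of the bundle.
\item We write each of the $p-k+1$ further pieces as
$1\cdot\delta_{x_b}+0\cdot\delta_{y_b}$ with $y_b=-x_b$. We divide these
pieces into additional bundles of size $q$, leaving out at most $q-1$.
\end{itemize}

On every bundle, either $x_b$ or $x_b+y_b$ is now constant. Each bundle
therefore gives two disjoint aligned sets of size $q$: its slots $(b,1)$ and
its slots $(b,2)$. Indeed, if $x_b$ is constant, then \eqref{eq:positions}
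shows that $u_+$ is constant on the first set and $u_-$ on the second. If
$x_b+y_b$ is constant, then $u_+-u_-$ is constant on both.

The number of pieces that lie in bundles is at least
\[
 \frac k2-(q-1)^2+q^2-(q-1)=\frac k2+q .
\]
So there are at least $k/q+2$ pairwise disjoint aligned sets of size $q$. By
\eqref{eq:r}, both hypotheses of Proposition~\ref{prop:basis} hold. This
proves case~(3) and completes the proof of Theorems~\ref{thm:A}
and~\ref{thm:C}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Part~(1) follows from Theorem~\ref{thm:A}, because the Schmidt rank is at
most $m$ and the three bounds increase with $k$.

For part~(2), product states are locally encodable. If $k=2$, then $n=2$
falls under case~(1) of Theorem~\ref{thm:A} and $n\ge3$ under case~(2). If
$k=3$ and $(m,n)\ne(3,3)$, we may exchange the parties to arrange $n\ge4$.
Then $n=4$ falls under case~(1) and $n\ge5$ under case~(2).

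For part~(3), say that the qubit is added to the second party. The Schmidt
rank $k\le n$ is unchanged, and the new local dimension $2n$ is even and at
least $2k$. So case~(1) applies.
\end{proof}

\section{The remaining cases}\label{sec:final}

For $m\le n$, every pair not covered by Corollary~\ref{cor:B}(1) satisfies
$n<2m+4m^{2/3}$. For $m=3$ the only such pair is $(3,3)$, and for $m=5$ they
are $(5,5)$, $(5,6)$, $(5,7)$ and $(5,9)$. In any of the remaining systems,
Theorem~\ref{thm:A} still applies to all states of Schmidt rank at most
$1+\frac25n$, and asymptotically to all states of Schmidt rank at most
$(\frac12-o(1))n$.

\begin{remark}[The factor two]\label{rem:barrier}
For generic Schmidt coefficients, Proposition~\ref{prop:basis} cannot be
applied with $n<2k-2$. Suppose that \eqref{eq:pieces} holds with $p<k-1$,
and join $x_b$ to $y_b$ whenever $\alpha_b\beta_b>0$. The resulting graph on
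the $k$ points of the support of $\lambda$ has fewer than $k-1$ edges, so it
is disconnected. The $\lambda$-mass of each component is a multiple of
$1/p$, whereas for generic $\lambda$ no nonempty proper subset of the
support has rational mass. Part~(3) of Theorem~\ref{thm:A} is thus
asymptotically the best bound this construction can give. To reach $n=m$,
one would have to replace the two-point pieces in \eqref{eq:pieces} by
larger ones, or give up diagonal reduced states.
\end{remark}

\end{document}
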